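\documentclass[11pt]{article}
\usepackage{amssymb,amsthm,amsmath,hyperref}
\usepackage[margin=1.05in]{geometry}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\theoremstyle{definition}
\newtheorem{defn}{Definition}[section]
\theoremstyle{remark}
\newtheorem{rem}{Remark}[section]
\newcommand{\dv}{\operatorname{div}}
\newcommand{\K}{\mathcal K}
\newcommand{\D}{\mathcal D}
\allowdisplaybreaks

\begin{document}
\title{Large-Data Stabilization and Sharp Decay Rates for Spherically Symmetric
Navier--Stokes Equations with Degenerate Viscosity Coefficients}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study a self-gravitating gas between a solid core and a vacuum, with pressure
$A\rho^\gamma$ and viscosities proportional to $\rho^\theta$. In an explicit
parameter range, which contains the monatomic hard-sphere gas, we prove that
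solutions converge to the stationary state without any smallness assumption on the
data. For small energy we obtain the same conclusion for all $0<\theta<\gamma$.
We also find the limiting profile of the density at the vacuum and the leading term
of the free boundary, which is of order $t^{-(\gamma-1)/(\gamma-\theta)}$.
This shows that our decay rates are optimal.
\end{abstract}

\section{Introduction.}
Let a gas occupy the shell $a<r<R(t)$ in $\mathbb R^n$, where $n\ge2$ and $a>0$.
Its density and velocity obey
\[
\rho_t+\dv(\rho\vec u)=0,\qquad
(\rho\vec u)_t+\dv(\rho\vec u\otimes\vec u)+\nabla P
=\dv\big(\mu(\nabla\vec u+\nabla\vec u^\top)\big)+\nabla(\lambda\dv\vec u)-\rho\vec f,
\]
with $P=A\rho^\gamma$, $A>0$, $\mu=c_1\rho^\theta$ and $\lambda=c_2\rho^\theta$.
For radial motions we use the mass coordinate
$x=\int_a^r\rho\varsigma^{n-1}d\varsigma\in[0,M]$. With $\nu=2c_1+c_2$ the problem reads
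\begin{equation}\label{NS}
\left\{\begin{array}{l}
\rho_t=-\rho^2(r^{n-1}u)_x,\qquad r_t=u,\qquad r^n=a^n+n\int_0^x\rho^{-1}dy,\\[3pt]
u_t=r^{n-1}\big(\nu\rho^{1+\theta}(r^{n-1}u)_x-P\big)_x-2c_1(n-1)r^{n-2}u(\rho^\theta)_x-f,\\[3pt]
u(0,t)=0,\qquad \rho(M,t)=0,\qquad (\rho,u)|_{t=0}=(\rho_0,u_0),
\end{array}\right.
\end{equation}
and $R(t)=r(M,t)$. The force is $f=f_\infty+\Delta f(x,r,t)$. Here
$f_\infty=G(M_0+x)r^{1-n}$, with $G>0$ and $M_0\ge0$, is the attraction of the core and of the gas.
The perturbation $\Delta f$ is of class $C^1$, and
\[
|\Delta f|\le f_1(t),\quad |\partial_r\Delta f|+|\partial_t\Delta f|\le f_2(t),\qquad
f_1\in L^2\cap L^\infty(\mathbb R_+),\quad f_2\in L^2(\mathbb R_+).
\]
When $\Delta f=0$ we take $f_1=f_2=0$. The stationary state $(\rho_\infty,r_\infty)$ is given by
\begin{equation}\label{stat}
A\rho_\infty^\gamma=\int_x^MG(M_0+y)r_\infty^{2-2n}dy,\qquad
r_\infty^n=a^n+n\int_0^x\rho_\infty^{-1}dy,\qquad R_\infty=r_\infty(M).
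\end{equation}

Wei--Zhang--Fang \cite{WZF} proved that this state is asymptotically stable if
$\gamma>2-\frac2n$, $0<\theta<\gamma-1$ and $\theta\le\frac\gamma2$. They require
$\|u_0\|_{L^2}$, $\|\rho_0/\rho_\infty-1\|_{L^\infty}$ and $f_1$ to be small.
For the three-dimensional star without a core, Luo--Xin--Zeng \cite{LXZ} treated
$\frac43<\gamma<2$ and $0<\theta\le\frac\gamma2$, again for small perturbations.
Both papers give upper bounds for the rate of convergence. We remove the smallness assumption
in a range of parameters, reach all $\theta<\gamma$ for small energy, and determine the exact rates.

For large data the main difficulty is that the energy does not keep a small mass from
escaping to infinity. Such a mass would leave a rarefied zone behind it. In \textbf{Claim 1}
we show that gravity refills this zone before it can open too far. The proof combines a one-sided bound
for the effective velocity with a nonlocal barrier. The rates come from a second observation:
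the potential energy is convex as a functional of $\int_a^r\varsigma^{1-n}d\varsigma$. This gives a
\L ojasiewicz inequality with the optimal exponent, valid also far from equilibrium.

We write $s=M-x$, $w=\rho^\theta$ and $\|\cdot\|_k=\|\cdot\|_{L^k(0,M)}$. Integrals without limits are
over $(0,M)$, and $\simeq$ denotes a two-sided bound. The exponents we need are
\[
b=\frac{2c_1(n-1)}{\nu},\quad \beta=b\theta,\quad
p=\max\Big\{2,\frac{\gamma}{\gamma-\theta}\Big\},\quad
\omega=\frac{2\gamma-1}{\gamma-\theta},\quad q=\frac{\gamma-1}{\gamma-\theta}.
\]
Let $\K_N$ be the set of $r$ with $r(0)=a$ whose density $\rho=(r^{n-1}r_x)^{-1}$ satisfies
$N^{-1}s^{1/\gamma}\le\rho\le Ns^{1/\gamma}$. Let $X,V,W$ be the spaces of locally absolutely continuous
$\phi$ on $[0,M)$ with $\phi(0)=0$ and finite norm
\[
\|\phi\|_X=\|s^{\frac1\gamma}\phi_x\|_\infty,\qquad
\|\phi\|_V=\|s^{\frac{1+\theta}{2\gamma}}\phi_x\|_2,\qquad
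\|\phi\|_W=\|s^{\frac{1+\gamma}{2\gamma}}\phi_x\|_2 .
\]
Put $D\phi=\phi_x/r_x$, $\dv\phi=D\phi+(n-1)\phi/r$ and $|\nabla\phi|^2=(D\phi)^2+(n-1)\phi^2/r^2$. Define
\begin{align*}
B_r(u,\phi)&=\int\rho^{\theta-1}\Big\{2c_1\Big(Du\,D\phi+(n-1)\frac{u\phi}{r^2}\Big)+c_2\dv u\dv\phi\Big\}dx\\
&=\int\big\{\nu w\dv u\,(r^{n-1}\phi)_x-\nu b\,w\,(r^{n-2}u\phi)_x\big\}dx,\\
\ell_r(\phi)&=\int(A\rho^{\gamma-1}\dv\phi-f_\infty\phi)dx=\int\Phi\,(r^{n-1}\phi)_xdx,
\qquad \Phi=P-\int_x^Mr^{1-n}f_\infty dy,\\
S[r]&=\int\Big(\frac{A\rho^{\gamma-1}}{\gamma-1}+G(M_0+x)\Psi(r)\Big)dx,
\qquad\Psi(r)=\int_a^r\varsigma^{1-n}d\varsigma .
\end{align*}
The relative energy is $E=\frac12\|u\|_2^2+S[r]-S[r_\infty]$. On $\K_N$ it is comparable to
$\int\{u^2+\rho_\infty^{\gamma-1}(\rho/\rho_\infty-1)^2+(r-r_\infty)^2\}dx$, by Proposition \ref{convex}.
The weak form of the momentum equation is
\begin{equation}\label{weak}
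\int u_t\phi\,dx+B_r(u,\phi)=\ell_r(\phi)-\int\Delta f\,\phi\,dx\qquad\text{for all }\phi\in V.
\end{equation}
Our standing assumptions are the following.
\begin{description}
\item[(A1)] $\gamma>2-\frac2n$, $0<\theta<\gamma$, $c_1>0$ and $2c_1+nc_2>0$. In particular $0<b<n$.
\item[(A2)] $r_0\in\K_N$ for some $N$.
\item[(A3)] $u_0\in V$, and \eqref{weak} holds at $t=0$ with some $z_0\in L^p$ in place of $u_t$.
\end{description}

\begin{defn}
A solution on $[0,T]$ is a pair $(r,u)$ with $r=r_0+\int_0^tu\,d\tau$ and $u(0)=u_0$ such that
\eqref{weak} holds, $r(t)$ stays in some $\K_{N'}$, $u\in H^1(0,T;V)$, and $\|u\|_X+\|u_t\|_p$ is bounded.
\end{defn}

Below, $c$ and $C$ are positive constants that do not depend on time.

\begin{thm}\label{T1}
Assume (A1)--(A3) and one of the following conditions.
\begin{description}
\item[(a)] (Small energy.) $E(0)+\|f_1\|_{L^2}^2\le\epsilon_0$. If $\theta\le\frac\gamma2$, the constant
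$\epsilon_0>0$ depends only on $N$ and the parameters of \eqref{NS}. If $\theta>\frac\gamma2$, it also depends on
upper bounds for $\|z_0\|_p$, $\|f_1\|_{L^\infty}$ and $\|f_2\|_{L^2}$.
\item[(b)] (Data of any size.) $\Delta f=0$, $M_0>0$, $\theta<\frac12$, $\rho_0$ is locally Lipschitz on $[0,M)$,
$(\rho_0^\theta)_x$ is bounded above, and
\begin{equation}\label{range}
\sigma:=\frac{\theta(n-b)}{1-\theta}<\min\Big\{n-1-\beta,\ n-\frac{n-2}{\gamma-1}\Big\}.
\end{equation}
\end{description}
Then \eqref{NS} has a unique global solution, and for all $t\ge0$
\begin{gather}
C^{-1}s^{1/\gamma}\le\rho\le Cs^{1/\gamma},\qquad \|u\|_X+\|u_t\|_p\le C,\label{unif}\\
E(t)+\|r-r_\infty\|_\infty^{\omega/q}\le C(1+t)^{-\omega}+C\int_{t/2}^tf_1^2d\tau.\label{Edecay}
\end{gather}
If \eqref{range} is omitted from (b), the solution is still global, and \eqref{unif}--\eqref{Edecay} hold
if and only if $\sup_tR(t)<\infty$.
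\end{thm}

To describe the density near the vacuum, set $\alpha=A\rho^{\gamma-\theta}/\nu$ and
$\alpha_\infty=A\rho_\infty^{\gamma-\theta}/\nu$. Let $Y(\tau;y)$ solve
\[
\partial_\tau Y=Y^{1-\theta}(1-Y^\gamma),\quad Y(0;y)=y>0,
\qquad\text{and put}\qquad
\eta_*(x)=\Big(\frac{R(0)}{R_\infty}\Big)^b\frac{\rho_0(x)}{\rho_\infty(x)}.
\]

\begin{thm}\label{T2}
Assume (A1) and $\Delta f=0$. Every global solution that satisfies \eqref{unif} has the following properties.

(i) For $t\ge1$ and $0<k\le\gamma-\frac12$,
\begin{gather}
E\le Ct^{-\omega},\qquad \|r-r_\infty\|_\infty\le Ct^{-q},\qquad
\|\rho^k-\rho_\infty^k\|_\infty\le C_kt^{-\frac k{\gamma-\theta}},\label{rate1}\\
\|u\|_\infty\le Ct^{-1-q},\qquad\|\nabla u\|_\infty\le Ct^{-1},\qquad
\|u\|_V^2\le Ct^{-1-\omega},\qquad \|u\|_W^2\le Ct^{-2-\omega}.\label{rate2}
\end{gather}

(ii) As $t\to\infty$, $\ \|\rho(\cdot,t)/\rho_\infty-Y(\alpha_\infty t;\eta_*)\|_\infty\to0$.

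(iii) If $\eta_*(x)\to\eta_0$ as $x\to M$, then
\begin{equation}\label{Rlim}
\lim_{t\to\infty}t^q(R(t)-R_\infty)=
\frac{A\gamma R_\infty^{n-1}(\nu/A)^q}{(\gamma-\theta)G(M_0+M)}
\int_0^\infty\Big(\frac1{Y(\tau;\eta_0)}-1\Big)\tau^{q-1}d\tau .
\end{equation}
If $\eta_0\ne1$, this limit is not zero, and none of the seven bounds in (i) holds with $o(1)$ in place of the constant.
\end{thm}

\begin{rem}
Let $b_1=\frac{n-2}{\gamma-1}$, so that $b_1<n$. Condition \eqref{range} holds for \emph{all} admissible
$c_1,c_2$ when $\theta\le\min\{\frac{n-1}{2n-1},\frac{n-b_1}{2n-b_1}\}$. This includes $n=2$, $\theta\le\frac13$,
and the monatomic hard-sphere gas $n=3$, $\gamma=\frac53$, $\theta=\frac13$. It also holds for
\emph{every} $\theta<\frac12$ once $(2c_1+nc_2)/c_1$ is small enough. Some restriction is necessary:
Proposition \ref{escape} shows that large data need not stabilize when $n\ge3$ and $1-\frac1n<\theta\le1$.
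We do not claim that \eqref{range} is optimal, and the other large-data cases are left open.
\end{rem}

\begin{rem}
Case (a) contains the existence statement of \cite[Theorem 1.1]{WZF}. In the range of that theorem,
(A3) follows from its hypotheses and the vanishing of the initial stress at $x=M$, which is implicit there.
In (a), $\rho_0$ may be discontinuous and $\rho_0/\rho_\infty$ need not be close to $1$.
For this reason we do not estimate $\rho_x$.
\end{rem}

\begin{rem}
In \cite{WZF} the decay exponents of $E$ and $\|u\|_\infty$ are any numbers below
$\frac{2(\gamma+\theta)}{\gamma+\theta+1}$ and $\frac{\gamma+\theta}{\gamma+\theta+1}$.
For the monatomic hard-sphere gas, the exponents of $E$, $\|u\|_\infty$ and $\|\rho-\rho_\infty\|_\infty$
rise from $\frac43,\frac23,\frac13$ to $\frac74,\frac32,\frac34$.
For the star without a core and $\theta\le\gamma-1$, the bound for $R-R_\infty$ in \cite{LXZ} already has
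the exponent $q$ up to an arbitrarily small loss. The exponent obtained there for $\|u\|_\infty$ is below $\omega/4$.
Neither paper gives a lower bound or a profile. For $k>\gamma-\frac12$ our estimates give
$\|\rho^k-\rho_\infty^k\|_\infty\le Ct^{-\omega/2}$, and we do not claim that this is sharp.
\end{rem}

We mention some related work. Local solutions with a core were constructed by Chen--Zhang \cite{CZ}.
See \cite{ZF06,OZ} for one dimension, \cite{ZF09} for weak solutions without a core, and \cite{DZ,ZD} for
non-degenerate viscosity and a positive outer pressure. Without a core, global classical solutions of arbitrary size
were recently obtained by Chen--Zhang--Zhu \cite{CZZ} for shallow-water viscosities, and by
Wang--Zhang--Zhu \cite{WZZ} for three-dimensional viscous stars. We have not compared the parameter range of
\cite{WZZ} with ours. The point of case (b) is the time-uniform bound and the convergence, for which we know no earlier large-data
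result in the present setting.

Several tools are borrowed. Identity \eqref{Z} and its use as an ordinary differential equation along particle paths
come from \cite{CZ,WZF}. The effective velocity goes back to Kanel' \cite{Ka} and Bresch--Desjardins \cite{BD}.
The perturbed energy in Lemma \ref{Lenergy} follows Haraux--Jendoubi \cite{HJ}. Proposition \ref{convex}
extends the static stability of \cite{ZD,WZF} away from equilibrium, in the spirit of McCann's displacement convexity \cite{Mc}.

Section \ref{S2} treats the stationary problem. Section \ref{S3} gives global existence and \eqref{unif}.
Section \ref{S4} contains the proofs of \eqref{Edecay} and Theorem \ref{T2}.

\section{The stationary problem}\label{S2}
In this section $r\in\K_N$, and constants may depend on $N$. We use the following known result.

\begin{prop}[{\cite[Section 2]{WZF}}]
If $\gamma>2-\frac2n$, then \eqref{stat} has a unique solution with $\rho_\infty\simeq s^{1/\gamma}$.
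\end{prop}

\begin{lem}
Let $\vartheta=\frac{2\gamma-2}{2\gamma-1}$. Then $\|\phi\|_2\le C\|\phi\|_W\le C\|\phi\|_V\le C\|\phi\|_X$, and
\begin{gather}
|\phi|\le Cs^{-\frac1{2\gamma}}\|\phi\|_W,\qquad|\phi|\le Cs^{-\frac\theta{2\gamma}}\|\phi\|_V,\label{point}\\
\|\phi\|_\infty\le\|\phi_x\|_1\le C\|\phi\|_X^{1-\vartheta}\|\phi\|_W^\vartheta,\qquad
\|\phi\|_V\le C\|\phi\|_X^{1/\omega}\|\phi\|_W^{1-1/\omega},\label{interp}\\
\int s^{\frac{\theta-1}\gamma}\phi^2dx\le\epsilon\|\phi\|_V^2+C_{\epsilon,k}\Big(\int|\phi|^kdx\Big)^{2/k}
\qquad(\epsilon>0,\ 0<k\le2).\label{ehr}
\end{gather}
\end{lem}
\begin{proof}
The Cauchy--Schwarz inequality gives \eqref{point}, and the comparison of the norms follows.
Splitting the integrals at $s=\delta$, we get
\[
\|\phi_x\|_1\le C\delta^{1-\frac1\gamma}\|\phi\|_X+C\delta^{-\frac1{2\gamma}}\|\phi\|_W,\qquad
\|\phi\|_V\le C\delta^{\frac{\gamma+\theta-1}{2\gamma}}\|\phi\|_X+\delta^{-\frac{\gamma-\theta}{2\gamma}}\|\phi\|_W.
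\]
The choice $\delta^{1-1/(2\gamma)}=\|\phi\|_W/\|\phi\|_X$ yields \eqref{interp}.
By \eqref{point}, the Arzel\`a--Ascoli theorem and dominated convergence, $V$ embeds compactly into
$L^2((1+s^{(\theta-1)/\gamma})dx)$. Now \eqref{ehr} follows by contradiction.
\end{proof}

Consequently $\|\nabla\phi\|_\infty\simeq\|\phi\|_X$, $\int\rho^{\gamma-1}|\nabla\phi|^2dx\simeq\|\phi\|_W^2$ and
\[
B_r(\phi,\phi)\simeq\int\rho^{\theta-1}|\nabla\phi|^2dx\simeq\|\phi\|_V^2 .
\]
The first equivalence in this display uses only (A1), not $N$. Multiplication by a function $k\simeq1$ with
$|k_x|\le Cs^{-1/\gamma}$ preserves the three norms up to constants.

If $r$ moves with velocity $\zeta$, then $\dot\rho=-\rho\dv\zeta$ and $(D\phi)^{\displaystyle\cdot}=-D\zeta\,D\phi$.
Hence $S'[r]=-\ell_r$, and
\begin{equation}\label{der}
\begin{gathered}
|\dot B_r(u,\phi)|\le C\int\rho^{\theta-1}|\nabla\zeta||\nabla u||\nabla\phi|dx,\qquad
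|S'''(\zeta,\zeta,\zeta)|\le C\|\zeta\|_X\|\zeta\|_W^2,\\
|S''(\zeta,\phi)|\le C\int\big(\rho^{\gamma-1}|\nabla\zeta||\nabla\phi|+|\zeta\phi|\big)dx\le C\|\zeta\|_W\|\phi\|_W .
\end{gathered}
\end{equation}

\begin{prop}\label{convex}
Let $r\in\K_N$, $\xi=r-r_\infty$ and $\eta=\rho/\rho_\infty$. Then
\begin{gather}
S[r]-S[r_\infty]\simeq\|\xi\|_W^2\simeq\int\rho_\infty^{\gamma-1}(\eta-1)^2dx,\label{coer}\\
c\|\xi\|_W^{1+1/\omega}\le\|\ell_r\|_{V'}\le C\|\xi\|_W.\label{loj}
\end{gather}
\end{prop}
\begin{proof}
Differentiating $S$ twice, we find
\[
S''(\phi,\phi)=\int\Big\{A\rho^{\gamma-1}\big[(\gamma-1)(\dv\phi)^2+|\nabla\phi|^2\big]-(n-1)f_\infty\frac{\phi^2}r\Big\}dx .
\]
Subtract $(n-1)\ell_r(\phi^2/r)$. The gravitational terms cancel, and we are left with
\begin{equation}\label{H}
\begin{aligned}
H_r(\phi)&:=S''(\phi,\phi)-(n-1)\ell_r(\phi^2/r)\\
&=\int A\rho^{\gamma-1}\Big[\Big(\gamma-\frac{2n-2}n\Big)(\dv\phi)^2
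+\frac{2n-2}n\Big(D\phi-\frac\phi r\Big)^2\Big]dx\simeq\|\phi\|_W^2.
\end{aligned}
\end{equation}
Let $\psi=\Psi(r)-\Psi(r_\infty)$, and define $r_\tau$ by $\Psi(r_\tau)=\Psi(r_\infty)+\tau\psi$ for $0\le\tau\le1$.
This path stays in some $\K_{N'}$, and $\dot r_\tau=r_\tau^{n-1}\psi$, $\ddot r_\tau=(n-1)\dot r_\tau^2/r_\tau$.
Moreover $\dot r_\tau=k\xi$ with $k\simeq1$ and $|k_x|\le Cs^{-1/\gamma}$. Thus
\[
\frac{d^2}{d\tau^2}S[r_\tau]=H_{r_\tau}(\dot r_\tau)\simeq\|\xi\|_W^2 .
\]
The first derivative vanishes at $\tau=0$, so the first part of \eqref{coer} follows. The second part follows from
$n(\eta^{-1}-1)=\rho_\infty(r^n-r_\infty^n)_x$. At $\tau=1$, \eqref{interp} and $\|\xi\|_X\le C$ give
\[
c\|\xi\|_W^2\le-\ell_r(\dot r_1)\le C\|\ell_r\|_{V'}\|\xi\|_V\le C\|\ell_r\|_{V'}\|\xi\|_W^{1-1/\omega}.
\]
For the upper bound in \eqref{loj}, integrate \eqref{der} along the segment from $r_\infty$ to $r$.
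\end{proof}

Note that $|\Phi|\le Cs$ on $\K_N$, so $\Phi/w$ is bounded.

\begin{lem}\label{Lell}
Let $F\in L^p$, and let $u\in V$ satisfy $B_r(u,\phi)=\int\{\Phi(r^{n-1}\phi)_x-F\phi\}dx$ for all $\phi\in V$.
Here $\Phi$ may be any function with $\Phi/w\in L^\infty$. Then
\begin{gather}
\dv u=\frac\Phi{\nu w}+b\frac ur+\mathcal R,\qquad
\mathcal R=\frac1w\int_x^M\Big(bw\Big(\frac ur\Big)_y-\frac F{\nu r^{n-1}}\Big)dy,\label{flux}\\
|\mathcal R|\le C\|(u/r)_x\|_{L^1(x,M)}+C\|F\|_{L^p(x,M)},\qquad
\|u\|_X\le C\big(\|\Phi/w\|_\infty+\|F\|_p\big).\label{ell}
\end{gather}
\end{lem}
\begin{proof}
The test functions $\phi=r^{1-n}\int_0^x\zeta\,dy$, $\zeta\in C_c(0,M)$, give \eqref{flux}.
The bound for $\mathcal R$ follows since $1-\frac1p\ge\frac\theta\gamma$.
Let $L=\|\Phi/w\|_\infty+\|F\|_p$. Taking $\phi=u$ gives $\|u\|_V\le CL$. By \eqref{flux},
\[
|\nabla u|\le CL+C|u|+\frac Cw\int_x^M\rho^{\theta-1}|\nabla u|dy .
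\]
Using \eqref{point} and the Cauchy--Schwarz inequality, we obtain $|\nabla u|\le CLs^{-k}$ with $k=\frac\theta{2\gamma}$.
Inserting such a bound into the right side replaces $k$ by $\max\{0,k-\frac{\gamma-1}{2\gamma}\}$.
After finitely many steps we reach $k=0$.
\end{proof}

\section{Global existence}\label{S3}
We use the theorem of J.-L. Lions \cite[Chapter 3]{LM}. For a measurable family of uniformly bounded and coercive
forms on $V$, a source in $L^2(0,T;V')$ and an initial value in $L^2$, the linear parabolic problem has a unique solution in
$L^2(0,T;V)\cap H^1(0,T;V')\subset C([0,T];L^2)$.

Let $r(t)\in\K_N$ and $r_t=\tilde u$, and let $\tilde u,\hat u$ be bounded in $X$. Consider
\begin{equation}\label{z}
\langle z_t,\phi\rangle+B_r(z,\phi)=-\dot B_r(\hat u,\phi)-S''(\tilde u,\phi)
-\int(\partial_t\Delta f+\tilde u\,\partial_r\Delta f)\phi\,dx,\qquad z(0)=z_0 .
\end{equation}
For a solution of \eqref{NS}, this holds with $z=u_t$ and $\tilde u=\hat u=u$.

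\begin{lem}
The solution of \eqref{z} satisfies, in time-integrated form,
\begin{align}
\frac d{dt}\|z\|_2^2+c\|z\|_V^2&\le C(1+\|\hat u\|_X)^2\|\tilde u\|_V^2+Cf_2^2(1+\|\tilde u\|_2^2),\label{z2}\\
\frac d{dt}\|z\|_p^p+c\|z\|_p^p&\le C\|z\|_2^p+C(1+\|\hat u\|_X)^p\|\tilde u\|_X^{p-2}\|\tilde u\|_V^2
+Cf_2(1+\|\tilde u\|_p)\|z\|_p^{p-1}.\label{zp}
\end{align}
\end{lem}
\begin{proof}
For \eqref{z2}, take $\phi=z$ and use \eqref{der}. For \eqref{zp}, let $\zeta=\min\{|z|,j\}$,
$\phi=\zeta^{p-2}z$ and $y=\zeta^{p/2-1}z$. Put $\mathcal I=\int\rho^{\theta-1}\zeta^{p-2}|\nabla z|^2dx$, so that
$\mathcal I\ge c\|y\|_V^2$. Then
\[
B_r(z,\phi)\ge c\mathcal I-C\int\rho^{\theta-1}y^2dx .
\]
With $g=(1+|\nabla\hat u|)|\nabla\tilde u|$, Young's inequality gives
\[
\int\rho^{\theta-1}g|\nabla\phi|dx\le\epsilon\mathcal I+C_\epsilon\int\rho^{\theta-1}(g^p+y^2)dx .
\]
By \eqref{ehr} with $k=4/p$, we have $\int\rho^{\theta-1}y^2dx\le\epsilon\|y\|_V^2+C_\epsilon\|z\|_2^p$.
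The remaining terms are at most $C\{\|\tilde u\|_p+f_2(1+\|\tilde u\|_p)\}\|y\|_2^{2-2/p}$, and
$\|\tilde u\|_p^p\le C\|\tilde u\|_X^{p-2}\|\tilde u\|_V^2$. The primitive of $\phi$ with respect to $z$ is comparable to $y^2$.
Gronwall's inequality therefore bounds $\|y\|_2$ uniformly in $j$, and we let $j\to\infty$.
\end{proof}

\begin{thm}[Local result]\label{local}
Under (A1)--(A3) there is a unique solution on some interval $[0,T]$, with $r(t)\in\K_{3N/2}$ and
$\|u_t\|_p\le\|z_0\|_p+1$. The time $T$ depends only on $N$ and on bounds for $\|z_0\|_p$, $\|f_1\|_{L^\infty}$, $\|f_2\|_{L^2}$.
\end{thm}
\begin{proof}
Let $\mathcal B$ be the set of $u\in L^2(0,T;V)$ with $\|u(t)\|_X\le L$ a.e. Given $\tilde u,\hat u\in\mathcal B$,
put $r=r_0+\int_0^t\tilde u\,d\tau$ and solve \eqref{z}. Then define $u(t)$ by
\begin{equation}\label{lin}
B_r(u,\phi)=\ell_r(\phi)-\int(z+\Delta f)\phi\,dx .
\end{equation}
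If $T$ is small in terms of $L$, then $r\in\K_{3N/2}$ and $\|z\|_p\le\|z_0\|_p+1$.
By \eqref{ell}, $u\in\mathcal B$ for $L=C(1+\|z_0\|_p+\|f_1\|_{L^\infty})$.

Fix $\tilde u$. The map $\hat u\mapsto u$ is affine, and the same estimates for differences give
$\sup_t\|\delta u\|_X\le C_LT^{1/p}\sup_t\|\delta\hat u\|_X$. So it has a fixed point for small $T$.
By \eqref{lin}, this fixed point lies in $H^1(0,T;V)$, and $u(0)=u_0$ by (A3).
Differentiating \eqref{lin} and comparing with \eqref{z}, we get $B_r(u_t-z,\cdot)=0$. Thus $u_t=z$, and $u$ solves
\eqref{weak} with the prescribed $r$.

Now take two functions $\tilde u$. Testing the difference of the equations \eqref{weak} with $\delta u$ and using \eqref{der}, we obtain
\[
\frac d{dt}\|\delta u\|_2^2+c\|\delta u\|_V^2\le C_L(1+f_2^2)\|\delta r\|_V^2
\le C_L(1+f_2^2)\,T\,\|\delta\tilde u\|_{L^2(0,T;V)}^2 .
\]
Hence $\tilde u\mapsto u$ is a contraction on the closed subset $\mathcal B$ of $L^2(0,T;V)$ when $T$ is small.
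The same inequality proves uniqueness.
\end{proof}

Let $[0,T^*)$ be the maximal interval of existence. Taking $\phi=u$ in \eqref{weak} gives
\begin{equation}\label{energy}
E'+B_r(u,u)=-\int\Delta f\,u\,dx .
\end{equation}

\begin{lem}\label{cont}
If $\theta\le\frac\gamma2$ and $r(t)$ stays in a fixed $\K_{N'}$ on $[0,T^*)$, then $T^*=\infty$ and \eqref{unif} holds.
\end{lem}
\begin{proof}
By \eqref{energy}, $\|u\|_2^2+\int_0^t\|u\|_V^2d\tau\le C$. Since $p=2$, \eqref{ell} gives $\|u\|_X\le C(1+\|u_t\|_2)$.
Gronwall's inequality in \eqref{z2} then bounds $\|u_t\|_2$, and Theorem \ref{local} applies.
\end{proof}

To estimate the density, set $\kappa=\nu/\theta$ and
\begin{gather*}
I=\int_x^Mw\,(r^\beta)_ydy,\qquad J=\int_x^MP\,(r^\beta)_ydy,\qquad\Gamma=\int_x^Mr^{\beta+1-n}f_\infty dy,\\
U=\int_x^Mr^{\beta+1-n}u\,dy,\qquad K=\int_x^Mr^{\beta-n}u^2dy,\qquad Q=r^\beta w+I,\qquad Z=\kappa Q-U .
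\end{gather*}
Take $\phi=r^{\beta+1-n}\int_0^x\zeta\,dy$ in \eqref{weak}. Since $\nu w\dv u=-\kappa w_t$ and
$\nu br^{\beta-1}u=\kappa(r^\beta)_t$, we have $B_r(u,\phi)=-\kappa\int\zeta Q_tdx$. Therefore
\begin{equation}\label{Z}
Z_t=-r^\beta P-J+\Gamma+(n-1-\beta)K+\int_x^Mr^{\beta+1-n}\Delta f\,dy .
\end{equation}

\begin{lem}\label{small}
In case (a) of Theorem \ref{T1}, $T^*=\infty$ and \eqref{unif} holds.
\end{lem}
\begin{proof}
Enlarge $N$ so that $N^{-1}s^{1/\gamma}\le2^{\pm1/\gamma}\rho_\infty\le Ns^{1/\gamma}$.
Suppose that on $[0,T]$ we have $r\in\K_{3N}$ and, if $\theta>\frac\gamma2$, also $\|u_t\|_p\le L+1$.
By Theorem \ref{local} and Lemma \ref{cont}, it suffices to improve these bounds to $r\in\K_{2N}$ and $\|u_t\|_p\le L$.
The constant $L$ is chosen below; it plays no role if $\theta\le\frac\gamma2$.

By \eqref{energy}, $E+\int_0^T\|u\|_V^2dt\le C\epsilon_0$. Fix a small $\delta>0$. If $\epsilon_0$ is small in terms of $\delta$ and $L$, then
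\[
\|(r-r_\infty)_x\|_1+\|u\|_p\le\delta .
\]
This follows from \eqref{interp}, \eqref{coer} and, if $p>2$, from $\|u\|_\infty\le C\|u\|_X\le C_L$.
Let the index $\infty$ denote stationary values. Then $r_\infty^\beta P_\infty+J_\infty=\Gamma_\infty$, and
\[
|U|+|I-I_\infty|\le C\delta s^{\theta/\gamma},\qquad|J-J_\infty|+|\Gamma-\Gamma_\infty|\le C\delta s .
\]
If $\theta\le\frac\gamma2$, \eqref{point} gives $K\le Cs^{\theta/\gamma}\|u\|_V^2$. Otherwise \eqref{interp} gives
$K\le Cs\|u\|_\infty^2\le s(\delta+C_{\delta,L}\|u\|_V^2)$. The last term of \eqref{Z} is at most
$Cs(\delta+\delta^{-1}f_1^2)$ in absolute value. We move the time-integrable terms into the time derivative.
For $y=ws^{-\theta/\gamma}$ and small $\epsilon_0$, this gives
\[
\partial_t(\kappa r_\infty^\beta y+e_1)=-s^{1-\theta/\gamma}\Big(r_\infty^\beta\frac{P-P_\infty}s+e_2\Big),
\qquad|e_1|+|e_2|\le C\delta .
\]
Fix $x$. On a time interval where $P\ge2P_\infty$ the right side is negative, so $y$ increases by at most $C\delta$.
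Where $P\le\frac12P_\infty$, $y$ decreases by at most $C\delta$. Hence
$N^{-\theta}-C\delta\le y\le N^\theta+C\delta$, and $r\in\K_{2N}$ for small $\delta$.

Let $\theta>\frac\gamma2$ and $z=u_t$. By \eqref{z2}, $\|z\|_2^2\le C+C_L\epsilon_0$. Take $\epsilon_0$ so small that all terms $C_L\epsilon_0$
are at most $1$. Then \eqref{zp} gives
\[
\frac d{dt}\|z\|_p^p+c\|z\|_p^p\le C+C_L\|u\|_V^2+Cf_2^2(1+\|z\|_p^p).
\]
So $\|z\|_p$ is bounded by a constant independent of $L$, and we take this constant as $L$.
\end{proof}

We turn to large data. In Lemmas \ref{Lv}--\ref{Llarge} we assume the hypotheses of case (b), except \eqref{range}.
Then $\beta<n\theta<n-1$. With $\D=\int\rho^{\theta-1}|\nabla u|^2dx$, \eqref{energy} gives
\begin{equation}\label{E0}
\int(u^2+\rho^{\gamma-1})dx+\int_0^{T^*}\D\,dt\le C .
\end{equation}
Write $I=\beta\int_r^R(\rho\varsigma^{n-1})^\theta\varsigma^{\beta-1-(n-1)\theta}d\varsigma$. H\"older's inequality yields
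\begin{equation}\label{IU}
I\le Cs^\theta r^{-\theta(n-b)},\qquad|U|\le Cs^{1/2},\qquad|Z-\kappa r^\beta w|\le Cs^\theta,\qquad\Gamma\le Cs,\qquad K\le C .
\end{equation}

\begin{lem}\label{Lv}
On $[0,T^*)$ we have $Q\le C$, and hence $\rho\le Cr^{-b}$. For $x<y$ and $d=y-x$,
\begin{equation}\label{oneside}
Q(y)-Q(x)\le C\big(d+r(x)^{\beta+1-n}d^{1/2}\big),\qquad w(y)-w(x)\le C(d+d^{1/2}).
\end{equation}
\end{lem}
\begin{proof}
At $x=0$, \eqref{Z} and \eqref{IU} show that $Z_t<0$ whenever $Z$ is large. Thus $Q(0,t)\le C$.

Fix $T<T^*$. On $[0,T]$ the functions $r,I,J,U,\Gamma,K$ are locally Lipschitz in $x\in[0,M)$, and
$\kappa r^\beta w=Z+U-\kappa I$. So \eqref{Z} and Gronwall's inequality show that $Z$ is locally Lipschitz as well.
The effective velocity $v=Z_x=\kappa r^\beta w_x+r^{\beta+1-n}u$ satisfies
\begin{equation}\label{v}
v_t+\gamma\alpha v\le\mathcal F:=\gamma\alpha r^{\beta+1-n}u-(n-1-\beta)r^{\beta-n}u^2 .
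\end{equation}
Since $v(\cdot,0)\le C$, the number $L=\max\{1,\operatorname{ess\,sup}_{t\le T}v\}$ is finite.
Because $Q_x=r^\beta w_x$, \eqref{E0} gives \eqref{oneside} with $Ld$ in place of the linear term $d$.
In particular $r^\beta w\le Q\le CL$. It remains to bound $L$ independently of $T$.

Maximizing over $u$, we get $\mathcal F\le C\alpha^2r^{\beta+2-n}\le C\alpha\rho^{\gamma-2\theta}L$.
Hence there is $\rho_1>0$, independent of $L$, such that $\mathcal F\le\gamma\alpha L/2$ wherever $\rho\le\rho_1$.

Suppose that $\rho(x,t)\ge\rho_1$, and let $d=c/L$ with $c$ small. Then $w\ge\frac12w(x)$ on $[(x-d)_+,x]$.
If $x\ge d$, we use \eqref{E0} on this interval. If $x<d$, we use $u(0)=0$ and $w(0)\le C$. In both cases, at the point $x$,
\[
\rho^{\gamma-1}\le CL,\qquad
|u|\le Cd^{-\frac12}+Cd^{\frac12}\rho^{-\frac{1+\theta}2}\D^{\frac12}
\le CL^{\frac12}+CL^{-\frac32}\rho^{-1-\theta}\D .
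\]
Since $\alpha\rho^{-1-\theta}\le C\rho^{\gamma-1}\le CL$, we find $\mathcal F\le C\alpha L^{1/2}+C\D$.

Thus $\mathcal F\le\gamma\alpha(L/2+CL^{1/2})+C\D$ everywhere. Integrating \eqref{v} gives
$L\le C+L/2+CL^{1/2}$, so $L\le C$.
\end{proof}

The next lemma shows that a small value of $Q$ forces a long rarefied zone.

\begin{lem}\label{Lgap}
There are $c_0,\delta_0>0$ with the following property. If $Q(x,t)\le\delta\le\delta_0$, then
\begin{equation}\label{gap}
\rho\le C\delta^{1/\theta}r^{-b}\quad\text{at all }y\ge x\text{ with }r(y,t)\le c_0\delta^{-1/\sigma}.
\end{equation}
If \eqref{range} holds or $R$ is bounded on $[0,T^*)$, then, after decreasing $\delta_0$,
\begin{equation}\label{ZQ}
\tfrac12\kappa Q\le Z\le2\kappa Q\quad\text{wherever }Q\le\delta_0 .
\end{equation}
\end{lem}
\begin{proof}
Fix such a $y$ and write $r=r(y)$. There is $x'\in[x,y]$ with $r(x')\ge r/2$ and $Q(x')\le C\delta$.
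Indeed, if $r(x)\ge r/2$, take $x'=x$. Otherwise $\beta\int_{r/2}^r\varsigma^{\beta-1}w\,d\varsigma\le\delta$
provides a point with $(r^\beta w)(x')\le C\delta$, and $I(x')\le I(x)\le\delta$.

Let $d=\min\{y-x',\delta,\delta^2r^{2(n-1-\beta)}\}$. By \eqref{oneside}, $Q\le C\delta$ on $[x',x'+d]$.
Computing the mass of this interval, we get
\[
d\le C\delta^{1/\theta}r^{n-b}.
\]
The right side is less than $\delta$ if $c_0$ is small. It is less than $\delta^2r^{2(n-1-\beta)}$ if $\delta_0$ is small,
because $\frac1\theta>2$ and $n-b\le2(n-1-\beta)$. So $d=y-x'$, which proves \eqref{gap}.

Now take $\delta=Q(x,t)$ and split the integral at $r=c_0\delta^{-1/\sigma}$:
\[
U^2\le C\int_x^Mr^{2(\beta+1-n)}dy\le C\delta^{1/\theta}\int_a^\infty\varsigma^{2\beta-b+1-n}d\varsigma
+C\delta^{2(n-1-\beta)/\sigma}.
\]
The integral converges since $2\beta<b$. The last term is $o(\delta^2)$ under \eqref{range}, and it is absent for small $\delta$
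if $R$ is bounded. Thus $U=o(Q)$, and \eqref{ZQ} follows.
\end{proof}

\begin{lem}\label{Lbar}
If \eqref{range} holds or $R$ is bounded on $[0,T^*)$, then $Q\ge cs^{\theta/\gamma}$ and $R\le C$ on $[0,T^*)$.
\end{lem}
\begin{proof}
Since $|Z|\le C$, we can fix $C_*$ such that
\[
\Theta:=C_*s^{\theta/\gamma}+\int_x^MZ\,dy\simeq s^{\theta/\gamma}.
\]
The integral in $\Theta$ will offset the term $J$ in \eqref{Z}. Below, $c$ and $C$ do not depend on the small parameter $\epsilon$.
We first note that, at any fixed time,
\begin{equation}\label{Rb}
Q\ge c\epsilon s^{\theta/\gamma}\text{ on }[0,M)\quad\Longrightarrow\quad R^{n-b}\le C\epsilon^{-1/\theta}.
\end{equation}
Indeed, where $r^{n-b}\ge C\epsilon^{-1/\theta}$, \eqref{IU} gives $I\le Q/2$. There
$(r^{n-b})_x=(n-b)/(\rho r^b)\le C\epsilon^{-1/\theta}s^{-1/\gamma}$, which is integrable.
By \eqref{ZQ} and \eqref{Rb}, the lemma is a consequence of the following claim.

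\medskip\noindent\textbf{Claim 1.} If $\epsilon$ is small, then $Z>\epsilon\Theta$ wherever $x<M$ and $Q\le\delta_0$.

\medskip\noindent\textbf{Proof of Claim 1.}
The claim holds at $t=0$ by \eqref{ZQ} and (A2). On each $[0,T]$ with $T<T^*$ we have $|Z_t|\le C_Ts$, so it also holds
in a neighborhood of $x=M$. If it fails, there are therefore a first time $t>0$ and a point $x<M$ of failure.
At this point $Q\le C\epsilon s^{\theta/\gamma}<\delta_0/2$. By continuity,
\begin{equation}\label{touch}
Z\ge\epsilon\Theta\ \text{ on }\{Q(\cdot,t)<\delta_0\},\qquad
Z=\epsilon\Theta\ \text{ and }\ \partial_t(Z-\epsilon\Theta)\le0\ \text{ at }(x,t).
\end{equation}
So \eqref{Rb} applies at time $t$. It follows that for each fixed $k<n$
\begin{equation}\label{o1}
\epsilon^{1/\theta}r^{k-b}=o(1)\quad\text{as }\epsilon\to0,\text{ uniformly for }a\le r\le R(t).
\end{equation}
For $y\ge x$, \eqref{Z} gives $Z_t(y)\le-(r^\beta P)(y)+\Gamma(x)+(n-1-\beta)K(x)$. Hence, if $\epsilon M\le\frac14$,
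\begin{equation}\label{main}
\partial_t(Z-\epsilon\Theta)\ge\frac34\Gamma-\int_x^Mr^\beta P\Big(\frac\beta{\rho r^n}-\epsilon\Big)dy-r^\beta P
\qquad\text{at }(x,t).
\end{equation}
We show that each of the last two terms is at most $\Gamma/4$.

The integrand in \eqref{main} is positive only where $\rho r^n\le\beta/\epsilon$. There it is at most
\[
\beta A(\rho r^{b_1})^{\gamma-1}r^{\beta+2-2n},\qquad b_1=\frac{n-2}{\gamma-1}<n .
\]
Apply \eqref{gap} with $\delta=C\epsilon$. If $r\le c_0\delta^{-1/\sigma}$, then $\rho r^{b_1}=o(1)$ by \eqref{o1}.
If $r>c_0\delta^{-1/\sigma}$, then
\[
\rho r^{b_1}\le C\epsilon^{-1}r^{b_1-n}\le C\epsilon^{(n-b_1)/\sigma-1}=o(1)
\]
by \eqref{range}; this case does not occur for small $\epsilon$ if $R$ is bounded.
Since $\Gamma\ge GM_0\int_x^Mr^{\beta+2-2n}dy$, the integral in \eqref{main} is at most $\Gamma/4$.

For the last term, let $r,\rho,w,s$ denote the values at $x$. Then $\rho\le C\epsilon^{1/\theta}s^{1/\gamma}r^{-b}$. Put
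\[
d=c'\min\big\{\epsilon^{-1}r^\beta ws^{1-\theta/\gamma},\ r^{2n-2}w^2,\ \rho r^n\big\},
\]
where $c'$ is small and independent of $\epsilon$. The first entry is at most $Cs$. So $d\le s/2$, and
$Q<\delta_0$ on $[x,x+d]$ by \eqref{oneside}. For $y$ in this interval, \eqref{touch} gives
$Z(y)-Z(x)\ge-C\epsilon s^{\theta/\gamma-1}d$. As $I$ is decreasing,
\[
(r^\beta w)(y)-r^\beta w\ge Q(y)-Q(x)\ge-C\epsilon s^{\theta/\gamma-1}d-Cr^{\beta+1-n}d^{1/2}\ge-\tfrac12r^\beta w .
\]
Consequently $r(y)^{n-b}\le r^{n-b}+Cd/(\rho r^b)\le Cr^{n-b}$, and so $\Gamma\ge cr^{\beta+2-2n}d$.
Using the three entries in $d$, we obtain
\[
\frac{r^\beta P}\Gamma\le\frac{C\rho^\gamma r^{2n-2}}d
\le C\Big\{\big(\epsilon^{\frac1\theta}r^{\frac{2n-2}\gamma-b}\big)^\gamma+\rho^{\gamma-2\theta}
+\big(\epsilon^{\frac1\theta}r^{b_1-b}\big)^{\gamma-1}\Big\}=o(1),
\]
by \eqref{o1} and $\frac{2n-2}\gamma<n$. Thus the right side of \eqref{main} is at least $\Gamma/4>0$.
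This contradicts \eqref{touch}.
\end{proof}

\begin{lem}\label{Llarge}
We have $T^*=\infty$. If \eqref{range} holds or $R$ is bounded, then \eqref{unif} holds.
\end{lem}
\begin{proof}
Assume first that Lemma \ref{Lbar} applies. Since $I\le Cs^\theta$ and $\gamma>1$, there is $s_0>0$ such that
$w\ge cs^{\theta/\gamma}$ for $s\le s_0$. For $s\ge s_0$, let $d=\min\{w(x)^2,s_0\}$. By \eqref{oneside},
$w\le Cw(x)$ on $[x,x+d]$. Hence $d\le C\rho(x)R^n$, and $2\theta<1$ gives $\rho(x)\ge c$.
So $\rho\ge cs^{1/\gamma}$ everywhere.

It follows that $\|u\|_V^2\le C\D$, and \eqref{point} gives $K\le Cs^{\theta/\gamma}\D$. By \eqref{Z} and \eqref{IU},
$\partial_t(Zs^{-\theta/\gamma})\le C\D$ whenever $Zs^{-\theta/\gamma}$ is large. Thus $\rho\le Cs^{1/\gamma}$, and Lemma \ref{cont}
gives $T^*=\infty$ and \eqref{unif}.

It remains to prove that $T^*<\infty$ would make $R$ bounded. Since $\rho\le C$, \eqref{Z} gives
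$Z_t\ge-C_1\kappa Q=-C_1(Z+U)$. Hence $Z\ge e^{-C_1t}Z(x,0)-Cs^{1/2}$. By \eqref{IU}, there are $c_*,s_*>0$, depending on $T^*$,
such that $r^\beta w\ge c_*s^{\theta/\gamma}$ for $s\le s_*$. Integrating $(r^{n-b})_x$ bounds $R^{n-b}-r(M-s_*,t)^{n-b}$.
Finally, $s_*r(M-s_*,t)^2\le\|r\|_2^2\le C(1+T^*)^2$.
\end{proof}

Since \eqref{unif} implies that $R$ is bounded, Theorem \ref{T1} is now proved except for \eqref{Edecay}.
We close the section with the example announced in the introduction.

\begin{prop}\label{escape}
Assume (A1), $n\ge3$, $1-\frac1n<\theta\le1$ and $\Delta f=0$. Let $\rho_0=\rho_\infty$ and $u_0=\Lambda\phi$, where
$0\le\phi\in C_c^\infty(0,M)$ and $\phi\ne0$. If $\Lambda$ is large, then $R(t)\ge c\Lambda t$ on $[0,T^*)$.
\end{prop}
\begin{proof}
By \eqref{energy}, $\|u\|_2^2+\int_0^{T^*}\D\,dt\le C\Lambda^2$, so $\|r\|_2\le C(1+\Lambda t)$.
Let $\chi=(r-a-t)_+$ and $y=\|\chi\|_2$. Then $y(0)>0$ and $y'(0)\ge2c_*\Lambda$ for some $c_*>0$ independent of large $\Lambda$.
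Since $\dv\chi\ge0$ and $|\nabla\chi|\le C$,
\[
yy''\ge\int\chi u_tdx\ge-C(1+t)^{1-n}y-C\D^{1/2}\Big(\int\rho^{\theta-1}dx\Big)^{1/2}.
\]
Split $\int\rho^{\theta-1}dx=\int_a^R\rho^\theta\varsigma^{n-1}d\varsigma$ at $\varsigma=\|r\|_2$. As $n(1-\theta)<1<2\theta$,
H\"older's inequality bounds it by $C\|r\|_2^{n(1-\theta)}$. As long as $y'\ge c_*\Lambda$, we therefore have
\[
y'\ge2c_*\Lambda-C-C\Lambda\Big(\int_0^\infty(1+\Lambda t)^{n(1-\theta)-2}dt\Big)^{1/2}\ge2c_*\Lambda-C-C\Lambda^{1/2}.
\]
For large $\Lambda$ the bound $y'\ge c_*\Lambda$ thus persists, and $R\ge M^{-1/2}y$.
\end{proof}

\section{Decay rates and asymptotic profile}\label{S4}
We consider a global solution satisfying \eqref{unif}, and write $\xi=r-r_\infty$, $\eta=\rho/\rho_\infty$ and $z=u_t$.

\begin{lem}\label{Lenergy}
Estimate \eqref{Edecay} holds.
\end{lem}
\begin{proof}
Let $\chi(t)\in V$ represent $\ell_{r(t)}$ in the inner product of $V$. By \eqref{der} and \eqref{loj},
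$\|\chi_t\|_V\le C\|u\|_V$ and $\|\chi\|_V^2\le CE$. From \eqref{weak},
\[
\frac d{dt}\int u\chi\,dx\ge\tfrac12\|\ell_r\|_{V'}^2-C\|u\|_V^2-Cf_1^2 .
\]
For small $\epsilon$, the functional $\mathcal E=E-\epsilon\int u\chi\,dx$ is comparable to $E$, and
$\mathcal E'+c(\|u\|_V^2+\|\ell_r\|_{V'}^2)\le Cf_1^2$. Since $E$ is bounded, Proposition \ref{convex} gives
\[
\mathcal E'+c\,\mathcal E^{1+1/\omega}\le Cf_1^2 .
\]
On $[t/2,t]$, the function $y(\tau)=\mathcal E(\tau)-C\int_{t/2}^\tau f_1^2$ satisfies $y'\le-cy_+^{1+1/\omega}$.
Hence $y(t)\le Ct^{-\omega}$. Finally, \eqref{interp} gives $\|\xi_x\|_1\le CE^{\vartheta/2}$, and $\vartheta/2=q/\omega$.
\end{proof}

This completes the proof of Theorem \ref{T1}. From now on $\Delta f=0$. By \eqref{energy} and \eqref{z2},
\begin{equation}\label{tail}
\int_t^\infty(\|u\|_V^2+\|z\|_V^2)d\tau\le C(1+t)^{-\omega}.
\end{equation}

\begin{lem}
There are $t_0\ge1$ and functionals $E_1\simeq\|z\|_2^2+\|u\|_W^2$ and $E_2\simeq\|z\|_2^2+\|u\|_V^2$ such that, for $t\ge t_0$,
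\begin{equation}\label{E12}
E_1'+c\|z\|_V^2\le C\|u\|_XE_1+C\|u\|_X^2\|u\|_V^2,\qquad E_2'+cE_1\le C\|u\|_XE_2 .
\end{equation}
\end{lem}
\begin{proof}
We have $|\Phi|\le Cs(|\eta-1|+\|\xi\|_\infty)$. By \eqref{point} and the Cauchy--Schwarz inequality,
\[
|\ell_r(u^2/r)|\le C\int\frac{|\Phi|}\rho|u||\nabla u|dx
\le C\|u\|_W^2\Big(\int\Phi^2s^{-1-\frac2\gamma}dx\Big)^{1/2}\le C\|u\|_W^2\|\xi_x\|_1^{1/2}.
\]
As $\|\xi_x\|_1\to0$, \eqref{H} gives $S''(u,u)\simeq\|u\|_W^2$ for large $t$. Put $E_1=\|z\|_2^2+S''(u,u)$.
Testing \eqref{z} with $z$ and with $u$, we obtain
\begin{gather*}
E_1'+2B_r(z,z)=-2\dot B_r(u,z)+S'''(u,u,u),\\
\frac d{dt}\Big(\int zu\,dx+\tfrac12B_r(u,u)\Big)+S''(u,u)=\|z\|_2^2-\tfrac12\dot B_r(u,u).
\end{gather*}
Let $E_2=C_0E_1+\int zu\,dx+\frac12B_r(u,u)$ with $C_0$ large. Then \eqref{E12} follows from \eqref{der} and $\|u\|_X\le C$.
\end{proof}

\begin{lem}\label{Lh}
The estimates \eqref{rate2} hold, and $h:=\|u_x\|_1+\|z\|_p$ is integrable on $(0,\infty)$.
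\end{lem}
\begin{proof}
Fix $T$ and let $\Lambda=2+\sup_{t\le T}(1+t)\|u\|_X$. For $2t_0\le t\le T$, the integral of $\|u\|_X$ over
$[t-t/\Lambda,t]$ is at most $2$. By \eqref{E12}, $E_2(t)\le CE_2(\tau)$ for all $\tau$ in this interval.
Averaging and using \eqref{tail}, we get
\begin{equation}\label{E2}
\|z\|_2^2+\|u\|_V^2\le C\Lambda(1+t)^{-1-\omega}.
\end{equation}
By \eqref{unif}, this also holds for $t\le2t_0$. The right side of \eqref{zp} is then at most
$C\Lambda^{p-1}(1+t)^{-p-(\omega-1)}$, and $\omega>1$. Together with \eqref{interp}, this gives a $\delta>0$ such that
\begin{equation}\label{h}
h\le C\Lambda^{1-\delta}(1+t)^{-1-\delta},\qquad t\le T.
\end{equation}
Next, differentiate $\Phi$ in time and use \eqref{flux} with $F=z$:
\begin{equation}\label{Phi}
\Phi_t+\gamma\alpha\Phi=-\gamma P\Big(b\frac ur+\mathcal R\Big)+(2n-2)\int_x^MG(M_0+y)r^{1-2n}u\,dy .
\end{equation}
By \eqref{ell}, the right side is $O(sh)$. Since $\alpha\simeq\alpha_\infty\simeq s/w$ and
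$\alpha_\infty e^{-c\alpha_\infty t}\le C(1+t)^{-1}$,
\[
\frac{|\Phi|}w\le\frac C{1+t}+C\int_0^t\frac{h(\tau)}{1+t-\tau}d\tau\le\frac{C\Lambda^{1-\delta}}{1+t}.
\]
Now \eqref{ell} yields $\Lambda\le C\Lambda^{1-\delta}$. So $\Lambda\le C$, independently of $T$.
This proves the bounds for $\|\nabla u\|_\infty$, $\|u\|_V$ and $h$.

Integrating the second inequality of \eqref{E12} gives $\int_t^\infty E_1d\tau\le Ct^{-1-\omega}$.
The first inequality now reads $E_1'\le Ct^{-1}E_1+Ct^{-3-\omega}$. Averaging over $[t/2,t]$, we obtain $E_1\le Ct^{-2-\omega}$.
Finally, \eqref{interp} gives $\|u\|_\infty\le Ct^{-(1-\vartheta)-\vartheta(1+\omega/2)}=Ct^{-1-q}$.
\end{proof}

\begin{lem}
We have
\begin{equation}\label{eta}
|\eta(x,t)-1|\le C(1+\alpha_\infty(x)t)^{-\omega/2}.
\end{equation}
\end{lem}
\begin{proof}
We may assume that $\alpha_\infty t\ge1$. By \eqref{point}, \eqref{E2} and the Cauchy--Schwarz inequality in \eqref{flux},
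the right side of \eqref{Phi} is at most $Cs\rho_\infty^{-\theta/2}t^{-(1+\omega)/2}$ in absolute value.
Also $\rho_\infty^{-\theta/2}\le C\alpha_\infty^{-(\omega-1)/2}$. Integrating \eqref{Phi} over $[t/2,t]$ gives
\[
|\Phi|/s\le Ce^{-c\alpha_\infty t}+C(\alpha_\infty t)^{-(1+\omega)/2}.
\]
Moreover,
\[
s^{-1}\int_x^M|\xi|dy\le C\rho_\infty^{-1/2}\|\xi\|_W\le C(\alpha_\infty t)^{-\omega/2}.
\]
Since $|P-P_\infty|\le|\Phi|+C\int_x^M|\xi|dy$, the lemma follows.
\end{proof}

\noindent\textbf{Proof of Theorem \ref{T2}.}
Part (i) follows from Lemmas \ref{Lenergy} and \ref{Lh} and from \eqref{eta}, because $k/(\gamma-\theta)\le\omega/2$.

For (ii), \eqref{flux} and \eqref{ell} give
\[
\partial_t\ln\eta=-\dv u=\alpha_\infty(\eta^{-\theta}-\eta^{\gamma-\theta})+O(\alpha_\infty\|\xi\|_\infty+h).
\]
The function $Y=Y(\alpha_\infty t;\eta_*)$ solves the same equation without the error term. The map
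$y\mapsto e^{-\theta y}-e^{(\gamma-\theta)y}$ has derivative at most $-\min\{\theta,\gamma-\theta\}$.
So $d=|\ln(\eta/Y)|$ satisfies, for $t\ge t_1$,
\begin{equation}\label{d}
d(x,t)\le e^{-c\alpha_\infty(x)(t-t_1)}d(x,t_1)+C\sup_{\tau\ge t_1}\|\xi\|_\infty+C\int_{t_1}^\infty h\,d\tau .
\end{equation}
By \eqref{flux}, $\partial_t\ln(\rho r^b)=-\Phi/(\nu w)-\mathcal R$. By \eqref{ell} and dominated convergence, the integral of the
right side over $[0,t_1]$ tends to $0$ as $x\to M$. Hence
\[
\frac{\rho(x,t_1)}{\rho_0(x)}\to\Big(\frac{R(0)}{R(t_1)}\Big)^b,\qquad
d(x,t_1)\to b\,\Big|\ln\frac{R(t_1)}{R_\infty}\Big|\qquad\text{as }x\to M .
\]
Away from $x=M$, the exponential in \eqref{d} tends to $0$ uniformly. Letting first $t\to\infty$ and then $t_1\to\infty$,
we obtain $\|d(\cdot,t)\|_\infty\to0$.

For (iii), start from
\[
\frac{R^n-R_\infty^n}n=\int(\eta^{-1}-1)\rho_\infty^{-1}dx
\]
and substitute $\tau=\alpha_\infty(x)t$. By \eqref{stat},
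\[
\rho_\infty^{-1}|dx|=\frac{A\gamma r_\infty^{2n-2}}{(\gamma-\theta)G(M_0+x)}\Big(\frac\nu{At}\Big)^q\tau^{q-1}d\tau .
\]
On $\{\tau\le L\}$ we pass to the limit by (ii). By \eqref{eta}, the set $\{\tau\ge L\}$ contributes at most
$Ct^{-q}L^{q-\omega/2}$, and $q<\omega/2$. Letting $L\to\infty$ proves \eqref{Rlim}.

Let $\eta_0\ne1$. Then $Y(\cdot;\eta_0)-1$ never vanishes, so the limit in \eqref{Rlim} is not zero. For large $t$ we get
$\|\xi\|_\infty\ge ct^{-q}$, and hence $E\ge c\|\xi\|_W^2\ge ct^{-\omega}$ by \eqref{interp}.
Applying (ii) on $\{1\le\alpha_\infty t\le2\}$ gives $\|\rho^k-\rho_\infty^k\|_\infty\ge ct^{-k/(\gamma-\theta)}$.
The bounds for $\|u\|_\infty$, $\|u\|_W$ and $\|u\|_V$ cannot be improved, because
\[
\|\xi\|_\infty\le\int_t^\infty\|u\|_\infty d\tau,\qquad\|\xi\|_W\le\int_t^\infty\|u\|_Wd\tau,\qquad
E\le C\int_t^\infty\|u\|_V^2d\tau .
\]
Finally, $\|\nabla u\|_\infty=o(t^{-1})$ would give $\|u\|_\infty=o(t^{-1-q})$ by \eqref{interp}, which we have just excluded.\qed

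\end{document}
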